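\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\ginv}{\mathsf{ginv}}
\newcommand{\spinv}{\mathsf{spinv}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

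\title{The Optimal Rate of Concentration for the Sparse Pseudoinverse\\ and All $\ell^p$-Minimal Generalized Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $m\times n$ Gaussian matrix with $m/n$ bounded away from $0$ and $1$, and let $F$ be $n/m$ times the squared Frobenius norm of its generalized inverse of least entrywise $\ell^p$ norm. Dokmani\'c and Gribonval located $F$ to within about $n^{-1/4}$ for $1\le p\le2$, under a hypothesis which they verified for $p=1,2$. We show that for every $1\le p<\infty$, with no further hypothesis, $F$ is within $O(1/n)$ of an explicit constant in every $L^k$. This rate is optimal. We also prove the tail bound $Ce^{-cn\epsilon^2}$ for all $p$, and for $p>1$ the bound $Ce^{-c\min\{n^2\epsilon^2,n\}}$, whose exponent is sharp up to constants for $\epsilon\le n^{-1/2}$. The proof rests on an exact formula for the joint law of any fixed number of columns of the inverse.
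\end{abstract}

\section{Introduction}

The generalized inverses of a full-rank matrix $A\in\R^{m\times n}$, $m<n$, are the solutions of $AX=I$. For $1\le p<\infty$, let $\ginv_p(A)$ be the one of least entrywise $\ell^p$ norm. The choice $p=2$ gives the Moore--Penrose pseudoinverse $A^\dagger$. The choice $p=1$ gives the sparse pseudoinverse $\spinv(A)$, which for almost every $A$ is unique and has exactly $m$ non-zeros in each column \cite[Corollary 2.1]{DG17}. The amplification of white noise by such an inverse is measured by
\[
F=\tfrac nm\|\ginv_p(A)\|_F^2 .
\]

Let $A$ have iid standard normal entries, with $m$ proportional to $n$. The main theorem of Dokmani\'c and Gribonval \cite[Theorem 3.1]{DG17} provides, for $1\le p\le 2$, a deterministic $\alpha^*$ such that
\begin{equation}\label{eq:DG}
\prob\big[|F-(\alpha^*)^2|\ge\epsilon(\alpha^*)^2\big]\le\frac{n}{C_1\epsilon}e^{-C_2n\epsilon^4},\qquad 0<\epsilon\le1 .
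\end{equation}
It assumes a lower bound on the derivative of an auxiliary function, which is checked there for $p=1$ and $p=2$. The authors ask whether the power $\epsilon^4$ can be lowered and whether $p>2$ can be treated. Both questions remain open in the journal version \cite{DG19}. We answer them and find the true size of the fluctuations, which is $1/n$.

\subsection{Prior Art}

For $p=2$, $F$ is a linear statistic of the eigenvalues of a Wishart matrix. Its mean and upper tail appear in \cite{HMT}, and the scale $1/n$ is classical \cite{GZ,BS}. We claim no novelty for this scale when $p=2$. For other $p$ we know of no improvement on \eqref{eq:DG}.

A single column of $\ginv_p(A)$ is a minimum-norm interpolator of pure noise. Limits and deviation bounds for estimators of this kind have been obtained by approximate message passing \cite{BM,LW} and by the convex Gaussian min-max theorem \cite{TAH,MM}, and our centering constant is the one those methods predict. Louart \cite{Louart} proves a central limit theorem for linear functionals of smooth, quadratically regularized estimators. Kur and Pathak \cite{KP} bound the variance of the $\ell^1$ norm of one interpolator when $n\gg m$, and analyze its risk through Fleury's description of the facets of a Gaussian polytope \cite{Fleury}. One-column estimates combined with a union bound cannot give our result, because the normalized squared length of a column fluctuates on the scale $n^{-1/2}$ already for $p=2$.

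Our starting point is the Kac--Rice formula \cite{AW}. The closest use of it is by Asgari, Montanari and Saeed \cite{AMS}, who obtain large deviation upper bounds for smooth empirical risk minimization and show that the rate function has a unique zero in convex examples. Exact laws for random conic programs were derived from integral geometry in \cite{AB}. Our local analysis is a Laplace approximation for sums of independent vectors in the spirit of \cite{Bolt}, combined with Lindeberg's replacement method.

\subsection{Our Contributions and Paper Outline}

In Section~\ref{sec:law} we compute the joint law of finitely many columns, including in the non-smooth case $p=1$, and write it as a perturbation of a product measure. Section~\ref{sec:stab} states and proves the main result, Theorem~\ref{thm:main}, together with lower bounds. The key estimate is Lemma~\ref{lem:vec}(ii), which shows that the lengths of distinct columns are very weakly correlated. Technical lemmata are proved in the appendices.

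Throughout, $A$ is standard Gaussian, $\delta=m/n\in[\delta_0,1-\delta_0]$ for a fixed $\delta_0>0$, and $n$ is large. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $A_S$ for the columns of $A$ indexed by $S$. Positive constants $c,C$ may change from line to line. They depend only on $p$, $\delta_0$ and the fixed integers in the statement at hand.

\section{The Law of Finitely Many Columns is Explicit}\label{sec:law}

Let $x_i$ be $n$ times the $i$th column of $\ginv_p(A)$, so that $F=\frac1{mn}\sum_i|x_i|^2$. Let $\Gamma\subset\R^2$ be the graph of the subdifferential of $|x|^p/p$. The vector $x_i$ and its multiplier $v_i$ are characterized by
\begin{equation}\label{eq:kkt}
Ax_i=ne_i,\qquad A^\T v_i=w_i,\qquad (x_{ji},w_{ji})\in\Gamma\quad(1\le j\le n).
\end{equation}
The solution is almost surely unique. For $p>1$ this follows from strict convexity. For $p=1$ the result quoted above gives a unique $x_i$ with support of size $m$, and this determines $v_i$. We first describe the product measure with which these solutions will be compared.

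\subsection{Scalar Facts}

For $\tau>0$, the map $(x,w)\mapsto g=x+\tau w$ is a bijection from $\Gamma$ to $\R$. Write $x=\eta_\tau(g)$; this is the proximal map of $\tau|x|^p/p$. Both $x$ and $\tau w$ are odd, nondecreasing and $1$-Lipschitz in $g$. For $g\sim N(0,1)$ put
\[
h(\lambda)=\E\,\eta_\lambda'(g)=\E\,g\eta_\lambda(g),\qquad D(\lambda)=\E\,\eta_\lambda(g)^2<h(\lambda).
\]
Since $\partial_\lambda\eta_\lambda=-w\eta_\lambda'$, we have $h'<0$, and $h$ decreases from $1$ to $0$. Define
\begin{equation}\label{eq:alpha}
\lambda_*=h^{-1}(\delta),\qquad D_*=D(\lambda_*),\qquad \alpha^2=\alpha_p^2(\delta)=\frac{D_*}{\delta(\delta-D_*)} .
\end{equation}

Attach a \emph{mark} $s\in\{0,1\}$ to each point of $\Gamma$. Let $\mu$ be the measure on $\Omega=\Gamma\times\{0,1\}$ equal to $dx$ on $\{s=1\}$ and to $dw$ on $\{s=0\}$. Fix an integer $\ell\ge1$. Let $\vartheta=(T,\Sigma)$, where $T$ is an $\ell\times\ell$ upper triangular matrix with positive diagonal and $\Sigma\succ0$. We define a law $\pi_\vartheta$ on $\Omega^\ell$ as follows. Draw a row vector $g\sim N(0,\Sigma)$ and solve $x+wT=g$ one coordinate at a time:
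\[
x_i=\eta_{T_{ii}}\Big(g_i-\sum_{k<i}T_{ki}w_k\Big).
\]
Given $g$, take the $s_i$ independent, with $s_i=1$ with probability $\eta'_{T_{ii}}$ evaluated at the same point. Because $dx=\eta_\tau'\,dg$ and $\tau\,dw=(1-\eta'_\tau)\,dg$, the density of $\pi_\vartheta$ with respect to $\mu^{\otimes\ell}$ is
\begin{equation}\label{eq:pi}
(2\pi)^{-\ell/2}(\det\Sigma)^{-1/2}\exp\big(-\tfrac12(x+wT)\Sigma^{-1}(x+wT)^\T\big)\prod_iT_{ii}^{1-s_i}.
\end{equation}
The vector $(x,w)$ is subgaussian, locally uniformly in $\vartheta$, and its moments are smooth in $\vartheta$.

The reference law is $\pi_*=\pi_{\vartheta_*}$, where
\[
\vartheta_*=(\tau_*I,\sigma_*^2I),\qquad \sigma_*^2=\frac1{\delta(\delta-D_*)},\qquad \tau_*=\lambda_*\sigma_*^{2-p}.
\]
Under $\pi_*$ the $\ell$ coordinates are independent. The scaling relation $\eta_\tau(\sigma g)=\sigma\eta_{\tau\sigma^{p-2}}(g)$ gives
\begin{equation}\label{eq:star}
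\E s_i=\delta,\qquad \E x_i^2=\alpha^2,\qquad \tau_*\E x_iw_i=1/\delta,\qquad \sigma_*^2=\alpha^2/\delta+1/\delta^2 .
\end{equation}

\subsection{The Joint Density}

Let $X,W,V$ have columns $x_i,w_i,v_i$, $i\le\ell$, and let $\bu$ consist of the last $m-\ell$ rows of $V$. Put
\[
\ba=\tfrac1nX^\T X,\quad \bb=\tfrac1nW^\T W,\quad \bc=\tfrac1nX^\T W,\quad \bU=\bu^\T\bu,\qquad\theta=(\ba,\bb,\bc,\bU).
\]
By \eqref{eq:kkt}, the first $\ell$ rows of $V$ equal $\bc$. Hence $\bq:=V^\T V=\bc^\T\bc+\bU$.

Let $\gamma=X+W$. Given $A$, choose sets $S_1,\dots,S_\ell$ of size $m$ independently, with $S_i=S$ having probability proportional to
\begin{equation}\label{eq:marks}
\det(A_S)^2\prod_{j\in S}\eta_1'(\gamma_{ji})\prod_{j\notin S}\big(1-\eta_1'(\gamma_{ji})\big).
\end{equation}
For $p=1$, $S_i$ is just the support of $x_i$. Mark $(x_{ji},w_{ji})$ by $s_{ji}=1_{j\in S_i}$. This produces a random configuration $\omega\in(\Omega^\ell)^n$.

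\begin{proposition}\label{prop:KR}
On the set where $\det\bc\ne0$ and all $|S_i|=m$, the density of $(\omega,\bu)$ with respect to $\mu^{\otimes\ell n}\otimes d\bu$ is
\begin{equation}\label{eq:KR}
(2\pi)^{-\ell(m+n-\ell)/2}\,n^{-\ell(m+\ell)/2}\,(\det\ba\det\bq)^{\ell/2}\;\cD\;e^{-n\Lambda(\theta)},
\end{equation}
where
\begin{align*}
2\Lambda(\theta)&=\delta\log\det\ba+\log\det\bq+\tr\big[\ba^{-1}+\bq^{-1}(\bb-\bc^\T\ba^{-1}\bc)\big],\\
\cD&=\E\Big[\prod_{i\le\ell}\det(A_{S_i})^2\ \Big|\ AX=n[e_1,\dots,e_\ell],\ A^\T V=W\Big].
\end{align*}
In the definition of $\cD$, the matrices $X,W,V$ and the sets $S_i$ are held fixed.
\end{proposition}

\begin{proof}
Parametrize $(X,W)$ by $\gamma$. Split $A$ into its first $\ell$ rows $A_{\rm t}$ and the remaining rows $A_{\rm b}$, and call the top block of $V$ temporarily $\bt$. The system \eqref{eq:kkt} states that
\[
\Phi_1=A_{\rm t}X-nI,\qquad \Phi_2=A_{\rm b}X,\qquad \Phi_3=A_{\rm t}^\T\bt+A_{\rm b}^\T\bu-W
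\]
vanish. It decouples over $i$. By the Schur complement and Cauchy--Binet formulas, its absolute Jacobian in $(\gamma,\bt,\bu)$ is $\prod_i\Delta_i$, where $\Delta_i$ is the sum of \eqref{eq:marks} over $S$. We have the identity
\[
X^\T\Phi_3-\Phi_1^\T\bt-\Phi_2^\T\bu=n(\bt-\bc).
\]
So, where $\det\bc\neq0$, we may drop $\Phi_1$ and substitute $\bt=\bc$. At a zero, the reduced system $(\Phi_2,\Phi_3)$ in the unknowns $(\gamma,\bu)$ has absolute Jacobian $n^{-\ell^2}|\det\bc|^\ell\prod_i\Delta_i$.

The reduced system is locally Lipschitz in the unknowns, and it is affine and onto in $A$. Its zero set is therefore a Lipschitz manifold of dimension $mn$. The area formula for the projection of this manifold onto the $A$-coordinate is the Kac--Rice formula: the density of the unique solution is the density of $(\Phi_2,\Phi_3)$ at $0$, times the conditional mean of the absolute Jacobian. The area formula also shows that, on $\{\det\bc\ne0\}$, the Jacobian at the solution almost surely exists and is non-zero. Thus the marks are well defined there.

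The density at $0$ has three factors. First, $\Phi_2$ contributes
\[
(2\pi)^{-\ell(m-\ell)/2}\det(n\ba)^{-(m-\ell)/2}.
\]
Given $\Phi_2=0$, the component of $\Phi_3$ in the range of $X$ contributes
\[
(2\pi)^{-\ell^2/2}|\det\bc|^{-\ell}\exp(-\tfrac n2\tr\ba^{-1}).
\]
The orthogonal component is independent of both and contributes
\[
(2\pi)^{-\ell(n-\ell)/2}(\det\bq)^{-(n-\ell)/2}\exp\big(-\tfrac n2\tr\bq^{-1}(\bb-\bc^\T\ba^{-1}\bc)\big).
\]
Choosing the marks selects one term of each $\Delta_i$, and its factors $\eta_1'$ and $1-\eta_1'$ turn $d\gamma$ into $\mu^{\otimes\ell n}$. Multiplying the factors gives \eqref{eq:KR}.
\end{proof}

We now complete the square in $\Lambda$. For $\ba,\bU\succ0$, define $\vartheta(\theta)=(T,\Sigma)$ by Cholesky factorization:
\begin{equation}\label{eq:T}
T^\T\bU T=\ba/\delta,\qquad \bd=\bc T,\qquad \Sigma=T^\T\bq T=\ba/\delta+\bd^\T\bd .
\end{equation}
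Put
\[
R(\theta)=\big|(I+\delta\bd\ba^{-1}\bd^\T)^{-1/2}(I-\delta\bd)\ba^{-1/2}\big|^2 .
\]
We write $\pi^n_\vartheta(\omega)$ for the product of the densities \eqref{eq:pi} over the $n$ rows of $\omega$.

\begin{proposition}\label{prop:square}
The density \eqref{eq:KR} equals
\begin{equation}\label{eq:square}
K_n\,(\det\ba\det\bq)^{\ell/2}\frac{\cD}{(m!)^\ell}\;(\det\bU)^{-m/2}\,e^{-nR(\theta)/2}\,\pi^n_{\vartheta(\theta)}(\omega),
\end{equation}
where $K_n\asymp(m/2\pi e)^{\ell m/2}\,n^{\ell(1-\ell)/2}$.
\end{proposition}

\begin{proof}
Let $\widehat\Sigma=\frac1n(X+WT)^\T(X+WT)=\ba+\bd+\bd^\T+T^\T\bb T$. Then
\[
\tr\bq^{-1}(\bb-\bc^\T\ba^{-1}\bc)=\tr\Sigma^{-1}\widehat\Sigma-\tr\Sigma^{-1}(\ba+\bd)^\T\ba^{-1}(\ba+\bd).
\]
Consider the $2\ell\times\ell$ matrices
\[
M=\begin{pmatrix}\sqrt\delta\, I\\ \ba^{-1/2}\end{pmatrix},\qquad
N=\begin{pmatrix}\ba^{1/2}/\sqrt\delta\\ \bd\end{pmatrix},\qquad
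N'=\begin{pmatrix}-\sqrt\delta\,\ba^{-1/2}\bd^\T\\ I\end{pmatrix}.
\]
The ranges of $N$ and $N'$ are orthogonal complements, and $N^\T N=\Sigma$. The last trace above is the squared norm of the projection of $M$ onto the range of $N$. The projection onto the range of $N'$ has squared norm $R$. Since $|M|^2=\ell\delta+\tr\ba^{-1}$, the trace in $2\Lambda$ equals $\tr\Sigma^{-1}\widehat\Sigma+R-\ell\delta$. By \eqref{eq:T},
\[
(\det\ba)^{-m/2}(\det\bq)^{-n/2}=\det(\delta\bU)^{-m/2}(\det T)^{n-m}(\det\Sigma)^{-n/2}.
\]
As $|S_i|=m$, comparison with \eqref{eq:pi} gives \eqref{eq:square} with
\[
K_n=(2\pi)^{-\ell(m-\ell)/2}n^{-\ell(m+\ell)/2}(e/\delta)^{\ell m/2}(m!)^\ell .
\]
Stirling's formula finishes the proof.
\end{proof}

Let $U_*=\alpha^2/(\delta\tau_*^2)$. Let $Q$ be the law under which $\omega$ has distribution $\pi_*^{\otimes n}$ conditioned on $|S_1|=\dots=|S_\ell|=m$, and $\bu$ is independent of $\omega$ with iid $N(0,U_*/(m-\ell))$ entries. The conditioning event has probability $\asymp n^{-\ell/2}$. Put $\theta_*=\E_Q\theta$. Its $(\ba,\bb,\bc)$ part is the mean under $\pi_*$, so \eqref{eq:star} gives $\vartheta(\theta_*)=\vartheta_*$ and $R(\theta_*)=0$. Dividing \eqref{eq:square} by the density of $Q$, we obtain on $\{\det\bc\neq0\}$
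\begin{equation}\label{eq:RN}
\frac{d\prob}{dQ}=\cP\,e^{n\Psi(\theta)},\qquad
\cP=k_n(\det\ba\det\bq)^{\ell/2}e^{-\ell\tr\bU/(2U_*)}\frac{\cD}{(m!)^\ell},\qquad k_n\asymp1,
\end{equation}
where
\[
\Psi(\theta)=L(\vartheta(\theta),\theta)-\tfrac12R(\theta)+\tfrac\delta2\big[\tr\bU/U_*-\ell-\log\det(\bU/U_*)\big].
\]
Here $L(\vartheta,\theta)=\frac1n\log(\pi_\vartheta^n/\pi_*^n)$, which is affine in $(\ba,\bb,\bc)$.

We record two properties of $\Psi$. First, $\Psi+\Lambda$ is affine in $\theta$, because $\frac1n$ times the log-density of $Q$ is. Second,
\begin{equation}\label{eq:crit}
\Psi(\theta_*)=0,\qquad\nabla\Psi(\theta_*)=0 .
\end{equation}
Indeed, the last two terms of $\Psi$ have a constant sign and vanish at $\theta_*$. For the first term, $L(\vartheta_*,\cdot)=0$, and $L(\vartheta,\theta_*)=-\mathrm{KL}(\pi_*\|\pi_\vartheta)$ is maximal at $\vartheta=\vartheta_*$.

\section{Numerical Stability}\label{sec:stab}

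\begin{theorem}\label{thm:main}
Fix $1\le p<\infty$ and $0<\delta_0<\frac12$. Let $A\in\R^{m\times n}$ have iid standard normal entries, with $\delta=m/n\in[\delta_0,1-\delta_0]$. Let $F=\frac nm\|\ginv_p(A)\|_F^2$, and let $\alpha^2$ be given by \eqref{eq:alpha}.
\begin{itemize}
\item[(a)] For every $k\ge1$ and $n\ge n_k$,
\[
\E|F-\alpha^2|^k\le C_k\,n^{-k}.
\]
\item[(b)] For $n\ge n_0$ and $0<\epsilon\le1$,
\[
\prob[|F-\alpha^2|\ge\epsilon]\le Ce^{-cn\epsilon^2}.
\]
\item[(c)] If $p>1$, then for $n\ge n_0$ and $\epsilon>0$,
\[
\prob[|F-\alpha^2|\ge\epsilon]\le Ce^{-c\min\{n^2\epsilon^2,\,n\}}.
\]
\end{itemize}
The constants depend only on $p$ and $\delta_0$, and in (a) also on $k$.
\end{theorem}

The next result shows that the rate in (a) is optimal. It also shows that the exponent in (c) is optimal up to constants for $\epsilon\le n^{-1/2}$, and up to a factor $\log n$ for $n^{-1/2}\le\epsilon\le1$.

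\begin{proposition}\label{prop:lower}
For every $1\le p<\infty$, $n\ge n_0$ and $0<\epsilon\le1$,
\[
\operatorname{Var}F\ge c\,n^{-2},\qquad \prob[F\ge\alpha^2+\epsilon]\ge c\,e^{-C\min\{n^2\epsilon^2,\,n\log n\}}.
\]
\end{proposition}

For $p=2$ we have $\eta_\lambda(g)=g/(1+\lambda)$, so $D_*=\delta^2$ and $\alpha^2=1/(1-\delta)$. For $p=1$, $\eta_\lambda$ is soft thresholding, and parts (a) and (b) give the following.

\begin{corollary}[$p=1$]
Let $\lambda_*=\sqrt2\,\mathrm{erfc}^{-1}(\delta)$ and
\[
\alpha^2=\Big(\sqrt{2/\pi}\,\lambda_*e^{-\lambda_*^2/2}-\delta\lambda_*^2\Big)^{-1}-\frac1\delta .
\]
For every $k\ge1$, $n\ge n_k$ and $0<t\le n$,
\[
\prob\Big[\big|\tfrac nm\|\spinv(A)\|_F^2-\alpha^2\big|\ge\tfrac tn\Big]\le\min\big\{C_kt^{-k},\,Ce^{-ct^2/n}\big\}.
\]
\end{corollary}

We add three remarks.
\begin{enumerate}
\item The centering in \eqref{eq:DG} depends on $n$, while ours depends only on $p$ and $m/n$. For $p=1,2$ it equals the limit computed in \cite[Corollaries 3.1 and 3.2]{DG17}.
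\item We do not prove (c) for $p=1$. In that case we have the optimal scale in all moments, but a Gaussian tail only on the scale $n^{-1/2}$.
\item The value $p=\infty$ is left out because the entrywise $\ell^\infty$ minimizer is in general not unique: columns of smaller maximum norm can be moved at no cost.
\end{enumerate}

\subsection{Proof of the Main Concentration Result, Theorem~\ref{thm:main}}

Put $\xi_i=\sqrt n\,(|x_i|^2/n-\alpha^2)$. These variables are exchangeable, and $F-\alpha^2=(m\sqrt n)^{-1}\sum_i\xi_i$. We use the following result, proved in Section~\ref{sec:vec}.

\begin{lemma}\label{lem:vec}
\begin{itemize}
\item[(i)] $\E\exp(c\min\{\xi_1^2,n\})\le C$.
\item[(ii)] If exactly $j$ of the fixed positive integers $k_1,\dots,k_\ell$ are odd, then
\[
\big|\E\,\xi_1^{k_1}\cdots\xi_\ell^{k_\ell}\big|\le Cn^{-j/2}.
\]
\item[(iii)] Let $p>1$ and fix $\kappa>0$. There is $\kappa'>0$ such that, with probability at least $1-Ce^{-cn}$, at most $\kappa n/2$ entries of $x_1$ have modulus outside $[\kappa',1/\kappa']$.
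\end{itemize}
\end{lemma}

\paragraph{Part (a).}
We may take $k$ even. Consider a term of $(\sum_i\xi_i)^k$ with $\ell$ distinct indices, $j$ of which have odd multiplicity. Then $\ell\le j+(k-j)/2$. By (ii), all terms of this type together contribute at most $Cm^\ell n^{-j/2}\le Cn^{k/2}$ to the expectation. Dividing by $(m\sqrt n)^k$ proves (a).

\paragraph{Part (b).}
By (i), all $\xi_i^2$ are at most $n$ outside an event of probability $Cme^{-cn}$. In that case $n(F-\alpha^2)^2\le\frac1m\sum_i\min\{\xi_i^2,n\}$. By (i) and Jensen's inequality, the right side has a bounded exponential moment. Markov's inequality proves (b).

\paragraph{Part (c).}
Let $x,v,w$ solve \eqref{eq:kkt} with right-hand side $y$ in place of $ne_i$. Take $\kappa$ from Lemma~\ref{lem:spread} and $\kappa'$ from (iii). Call $(A,y)$ \emph{regular} if $A$ is spread in the sense of Lemma~\ref{lem:spread} and $x$ has the property in (iii). We claim that any two regular pairs satisfy
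\begin{equation}\label{eq:stab}
|x'-x|+\sqrt n\,|v'-v|\le C\big(|r|/\sqrt n+|r'|\big),
\end{equation}
where $r=y'-y-(A'-A)x$ and $r'=(A'-A)^\T v$.

Write $\Delta x,\Delta v,\Delta w$ for the differences. Then $A'\Delta x=r$ and $\Delta w=A'^\T\Delta v+r'$. Let $J$ be the set of coordinates at which both $x$ and $x'$ have modulus in $[\kappa',1/\kappa']$, so that $|J^c|\le\kappa n$. The curve $\Gamma$ is monotone, and it is a bi-Lipschitz graph over that range. Hence
\[
c\big(|\Delta x_J|^2+|\Delta w_J|^2\big)\le\langle\Delta x,\Delta w\rangle=\langle r,\Delta v\rangle+\langle\Delta x,r'\rangle .
\]
Since $A'$ is spread,
\[
|\Delta x|\le C(|\Delta x_J|+|r|/\sqrt n),\qquad \sqrt n\,|\Delta v|\le C(|\Delta w_J|+|r'|).
\]
So the left side $a$ of \eqref{eq:stab} and the quantity $b=|r|/\sqrt n+|r'|$ satisfy $a^2\le C(ab+b^2)$. This proves the claim.

For the rest of this proof, $X$ and $V$ contain all $m$ columns. We show that, with probability $1-Ce^{-cn}$,
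\begin{equation}\label{eq:op}
\text{all }(A,ne_i)\text{ are regular},\qquad\|X\|\le C\sqrt n,\qquad\|V\|\le C .
\end{equation}
Regularity follows from (iii) and Lemma~\ref{lem:spread}. For the norms, fix $A$. By \eqref{eq:stab}, the odd map $y\mapsto(x,\sqrt n\,v)$ is $C/\sqrt n$-Lipschitz on the symmetric set of regular $y$. Extend it to $\R^m$ by Kirszbraun's theorem, and let $\phi$ be the odd part of the extension.

For $O$ uniform on $SO(m)$, the matrix with columns $\phi(nOe_i)$ is centered, and it is a $C\sqrt n$-Lipschitz function of $O$. Apply concentration on $SO(m)$ to its bilinear form at each point of a net of size $9^{n+2m}$. Its operator norm is then at most $C\sqrt n$ with probability $1-e^{-n}$. The problem for $(O^\T A,ne_i)$ is the problem for $(A,nOe_i)$, with the multiplier rotated by $O^\T$. Since $O^\T A$ is standard Gaussian, \eqref{eq:op} follows.

If $A$ and $A'$ both satisfy \eqref{eq:op}, summing the square of \eqref{eq:stab} over the columns gives $|X-X'|\le C|A-A'|$. As $|X|,|X'|\le Cn$, we get
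\[
|F(A)-F(A')|\le C|A-A'|/n .
\]
So $F$ agrees with a $C/n$-Lipschitz function of $A$ outside an event of probability $Ce^{-cn}$. By (a) and Gaussian concentration, the mean of that function is $\alpha^2+O(1/n)$. A second application of Gaussian concentration proves (c).\qed

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By homogeneity, $F=F_0\,mn/|A|^2$, where $F_0$ is independent of $|A|^2\sim\chi^2_{mn}$. The first two inverse moments of $\chi^2_{mn}$ give
\[
\operatorname{Var}F\ge\frac{2(\E F)^2}{mn-4}.
\]
By (a), $F_0\ge\alpha^2-C/n$ with probability at least $\frac12$. On that event, $F\ge\alpha^2+\epsilon$ as soon as $|A|^2/mn\le(\alpha^2-C/n)/(\alpha^2+\epsilon)$. This independent event has probability at least $ce^{-Cn^2\epsilon^2}$. Finally, if $a_1$ is the first row of $A$, then $F\ge|x_1|^2/mn\ge|a_1|^{-2}$, and $\prob[|a_1|^2\le(\alpha^2+1)^{-1}]\ge e^{-Cn\log n}$.
\end{proof}

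\subsection{Proof of the Main Vector Result, Lemma~\ref{lem:vec}}\label{sec:vec}

\paragraph{Localization.}
Lemmata~\ref{lem:det}, \ref{lem:compact} and \ref{lem:global} provide a compact set $\cK$, containing a neighborhood of $\theta_*$, on which $\Psi$ is smooth and $\cP\le n^C$, and such that
\begin{equation}\label{eq:global}
\prob[\theta\notin\cK]\le Ce^{-cn},\qquad \E_Q\big[e^{n\Psi(\theta)+cn|\theta-\theta_*|^2};\ \theta\in\cK\big]\le n^C .
\end{equation}
So $\prob[|\theta-\theta_*|>\epsilon]$ is exponentially small for each fixed $\epsilon>0$. Where $|\theta-\theta_*|\le\epsilon$, \eqref{eq:crit} gives $d\prob/dQ\le n^Ce^{C\epsilon^2n}$. Taking $\epsilon$ small, we conclude that
\begin{equation}\label{eq:transfer}
\text{an event of exponentially small $Q$-probability has exponentially small $\prob$-probability.}
\end{equation}
For $p>1$, the law of $x_i$ under $\pi_*$ has no atom at $0$. Part (iii) therefore follows from Hoeffding's inequality and \eqref{eq:transfer}.

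\paragraph{Conditioning on the marks.}
The marks split $\{1,\dots,n\}$ into blocks $B_s$, $s\in\{0,1\}^\ell$. Call them \emph{balanced} if every $|B_s|/n$ is within a small constant $\epsilon_1$ of $\pi_*(s)$. Let $\Theta_s$ be $\frac1n$ times the Gram matrix of the columns of $[X,W]$ restricted to the rows in $B_s$.

Condition on the marks. Let $Z$ list the entries of all the $\Theta_s$ and of $\bU$, centered under $Q$ and multiplied by $\sqrt n$. Under $Q$, the vector $\sqrt n\,Z$ is a sum of at most $2n$ independent, centered, uniformly subexponential vectors. Let $\sC$ be the covariance of $Z$.

Because $|S_i|=m$, the conditional mean of $\theta$ is exactly $\theta_*$. Thus $\theta=\theta_*+\mathsf LZ/\sqrt n$ for a fixed linear map $\mathsf L$. Put
\[
\psi(z)=\Psi(\theta_*+\mathsf Lz),\qquad\sH=\nabla^2\psi(0).
\]
By Lemma~\ref{lem:det}, for balanced marks $\cP$ is a smooth function of $Z/\sqrt n$ near $0$, with bounded derivatives of each order.

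The coordinates of $Z$ that involve only the $i$th columns of $X,W,\bu$ form \emph{group $i$}. The variable $\xi_i$ is linear in this group. The remaining coordinates involve two different columns, and we call them \emph{mixed}. The functions $\psi(z)$ and $\log\E_Qe^{z\cdot Z}$ share the following property:
\begin{quote}
$(*)$ Each Taylor monomial of degree at least $2$ either lies within one group or has degree at least $2$ in the mixed coordinates.
\end{quote}
Indeed, both $\Lambda$ and $Q$ are invariant under changing the sign of the $i$th columns of $X,W,\bu$. This rules out degree one in the mixed coordinates. When the mixed coordinates vanish, $\Lambda$ is a sum over $i$, and so is $\log\E_Qe^{z\cdot Z}$ by independence. In particular, $\sC$ and $\sH$ are block diagonal, with one block for each group and one for the mixed coordinates.

\paragraph{Nondegeneracy.}
We claim that for balanced marks
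\begin{equation}\label{eq:nondeg}
\sC^{1/2}\sH\sC^{1/2}\preceq(1-c)I .
\end{equation}
The matrix $\sC$ is affine in the numbers $|B_s|/n$. By continuity, after choosing $\epsilon_1$ small, it suffices to treat one choice of block sizes with $|B_s|=n\pi_*(s)+O(1)$. These sizes have $Q$-probability at least $n^{-C}$. Since $|z^\T\sH z|\le C|\mathsf Lz|^2$, \eqref{eq:global} gives, conditionally on such marks,
\begin{equation}\label{eq:cond}
\E_Q\big[\exp\big(n\psi(Z/\sqrt n)+\tfrac{c'}2Z^\T\sH Z\big);\ \theta\in\cK\big]\le n^C
\end{equation}
for some constant $c'>0$.

Suppose that the top eigenvalue $\beta$ of $\sC^{1/2}\sH\sC^{1/2}$ is at least $\frac12$, and let $y$ be a unit eigenvector. Put $t=n^{1/4}\sH\sC^{1/2}y/\beta$. Then $|t|\le Cn^{1/4}$ and $\sC^{1/2}t=n^{1/4}y$, so $\log\E_Qe^{t\cdot Z}=\frac12\sqrt n+O(n^{1/4})$. After tilting $Q$ by $e^{t\cdot Z}$, we have $Z=\sC t+O(1)$ with probability at least $\frac12$. On that event, up to errors $O(n^{1/4})$,
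\[
t\cdot Z=\sqrt n,\qquad Z^\T\sH Z=\beta\sqrt n,\qquad n\psi(Z/\sqrt n)=\tfrac12\beta\sqrt n .
\]
So the left side of \eqref{eq:cond} is at least $\frac12\exp\big(\frac12((1+c')\beta-1)\sqrt n-Cn^{1/4}\big)$. This forces $\beta\le(1+c')^{-1}+o(1)$ and proves \eqref{eq:nondeg}.

\paragraph{Combining the ingredients.}
By \eqref{eq:nondeg}, Lemma~\ref{lem:edge} applies. Take $\kappa$, $\epsilon_0$ and $\sw$ from it, with $\epsilon_0$ so small that
\[
\big|n\psi(z/\sqrt n)-\tfrac12z^\T\sH z\big|\le\tfrac\kappa2|z|^2\qquad\text{for }|z|\le\epsilon_0\sqrt n .
\]
By Bernstein's inequality and \eqref{eq:transfer}, the event that the marks are balanced and $|Z|\le\epsilon_0\sqrt n/2$ has $\prob$-probability $1-Ce^{-cn}$. On it, $e^{\kappa|Z|^2/2}\,d\prob/dQ\le C\sw(Z)$. Lemma~\ref{lem:edge}(i) now gives part (i).

For (ii), note first that all fixed moments of $\xi_i$ are polynomially bounded in $n$. Indeed, minimality gives $|x_i|\le n\,|nA^\dagger e_i|$, and $|A^\dagger e_i|^{-2}\sim\chi^2_{n-m+1}$. At an exponentially small cost, we may therefore restrict to balanced marks and insert a cutoff $\chi(Z/\sqrt n)$. Here $\chi$ is smooth and radial, equals $1$ on the ball of radius $\epsilon_0/2$, and vanishes outside the ball of radius $\epsilon_0$. It remains to bound, uniformly over balanced marks,
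\begin{equation}\label{eq:target}
\E_Q\Big[\prod_i\xi_i^{k_i}\cdot\cP\,e^{n\psi(Z/\sqrt n)}\chi(Z/\sqrt n)\Big].
\end{equation}

Expand $\cP\exp\big(n\psi(z/\sqrt n)-\frac12z^\T\sH z\big)$ in powers of $n^{-1/2}$ by Taylor's formula, with remainder of order $n^{-\ell/2}$. By Lemma~\ref{lem:edge}(i), the remainder contributes $O(n^{-\ell/2})$. Apply Lemma~\ref{lem:edge}(ii) with $M=3\ell+6$ to each of the other terms. Up to $O(n^{-\ell/2})$, \eqref{eq:target} becomes a sum of boundedly many terms of the form
\begin{equation}\label{eq:term}
\E\Big[P_1(\partial)\Big(P_2(z)\prod_i\xi_i(z)^{k_i}\,e^{z^\T\sH z/2}\chi(z/\sqrt n)\Big)\Big|_{z=\widetilde Z}\Big],\qquad\widetilde Z\sim N(0,\sC).
\end{equation}
Here $P_1$ is a product of monomials of degree at least $3$ from $\log\E_Qe^{z\cdot Z}$. The polynomial $P_2$ is a product of monomials of degree at least $3$ from $n\psi(z/\sqrt n)$, times one monomial from $\cP$.

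Say that a monomial \emph{touches} $i$ if it contains a coordinate of group $i$. A monomial of degree $k\ge3$ of either of the first two kinds has coefficient $O(n^{-(k-2)/2})$. By $(*)$, it touches at most $k-2$ indices. A monomial of degree $k$ from $\cP$ has coefficient $O(n^{-k/2})$ and touches at most $k$ indices. Hence, if $P_1$ and $P_2$ together touch all $j$ indices with odd $k_i$, then \eqref{eq:term} is $O(n^{-j/2})$.

Otherwise some $i$ with odd $k_i$ is untouched. Changing the sign of all coordinates of group $i$ then negates the integrand. It also preserves the law of $\widetilde Z$. So \eqref{eq:term} vanishes, and (ii) follows.\qed

\section{Conclusion}

For every finite $p\ge1$, the normalized squared Frobenius norm of the $\ell^p$-minimal inverse of a Gaussian matrix equals $\alpha_p^2(m/n)$ up to an error of exact order $1/n$. In particular, the sparse pseudoinverse concentrates at the same rate as the Moore--Penrose pseudoinverse. The main question we leave open is whether the Gaussian tail in Theorem~\ref{thm:main}(c) persists at $p=1$. The stability estimate \eqref{eq:stab} is unavailable there, and our moment argument does not control the growth of $C_k$ in $k$.

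\section*{Appendices}
\appendix

\section{Results about Gaussian Matrices and Independent Sums}

We use the following standard facts \cite{Ver,Meckes,Muir}.
\begin{itemize}
\item With probability at least $1-2e^{-t^2/2}$, the singular values of a $k\times k'$ standard Gaussian matrix, $k\ge k'$, lie within $\sqrt{k'}+t$ of $\sqrt k$.
\item A $1$-Lipschitz function deviates from its mean by $t$ with probability at most $2e^{-t^2/2}$ under the standard Gaussian measure, and at most $2e^{-cmt^2}$ on $SO(m)$ or on the unit sphere of $\R^m$.
\item The image of Lebesgue measure under $\bu\mapsto\bU$ is
\begin{equation}\label{eq:polar}
n^{O(1)}(2\pi e/m)^{\ell m/2}(\det\bU)^{(m-2\ell-1)/2}\,d\bU .
\end{equation}
\end{itemize}

The first lemma is the usual Kashin-type property of a random matrix.

\begin{lemma}\label{lem:spread}
There are $\kappa,C>0$ such that a standard Gaussian matrix $M$ with $n$ columns and between $m-\ell$ and $m$ rows is \emph{spread} with probability $1-Ce^{-cn}$. This means that $\|M\|\le3\sqrt n$ and that, for all vectors $v,x$ and all $J$ with $|J^c|\le\kappa n$,
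\[
\sqrt n\,|v|\le C|(M^\T v)_J|,\qquad |x|\le C\big(|x_J|+|Mx|/\sqrt n\big).
\]
\end{lemma}

\begin{proof}
For small $\kappa$, a union bound over $J$ shows that $M_J^\T$ and $M_{J^c}$ have least singular values at least $c\sqrt n$. The first gives the bound on $v$. The second gives $c\sqrt n\,|x_{J^c}|\le|Mx|+3\sqrt n\,|x_J|$.
\end{proof}

\begin{lemma}\label{lem:minors}
Let $G$ be a $k\times n$ standard Gaussian matrix with $cn\le k\le n$. Let $J_1,\dots,J_\ell$ have size $k$ and pairwise intersections of size at most $(1-c)k$. Then
\[
\E\prod_i\det(G_{J_i})^2\le C(k!)^\ell .
\]
\end{lemma}

\begin{proof}
For $1\le d\le k$, let $H$ consist of the first $k-d$ rows of $G$, and let $g_d$ be the next row. Let $P_{i,d}$ be the projector onto the $d$-dimensional space of vectors in $\ker H$ supported on $J_i$. Then $\det(G_{J_i})^2=\prod_d|P_{i,d}g_d|^2$. Put $\rho_d=\max_{i\ne i'}\|P_{i,d}P_{i',d}\|$. In Wick's formula for $\prod_i|P_{i,d}g_d|^2$, every pairing but one has at most $\ell-1$ cycles, and one of those has trace at most $d\rho_d$ in modulus. Hence
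\begin{equation}\label{eq:wick}
\E\Big[\prod_i|P_{i,d}g_d|^2\,\Big|\,H\Big]\le d^\ell(1+C\rho_d/d).
\end{equation}

We claim that $\rho_d\le\bar\rho_d:=C(\sqrt d+\log n)/\sqrt n$ for all $d$, outside an event of probability $n^Ce^{-(\log n)^2/2}$. This is trivial for $d\ge ck/2$. For smaller $d$, fix $i\neq i'$, put $I=J_i\cap J_{i'}$ and $K=J_i\setminus I$, and condition on $H_I$. Its least singular value is at least $c\sqrt n$, up to an exponentially unlikely event. Let $\Pi$ be the projector onto its range.

A unit vector $z$ in the range of $P_{i,d}$ has $z_K=Ny$ with $|y|\le1$, where $N$ is an orthonormal basis of the $d$-dimensional kernel of $(\mathrm{Id}-\Pi)H_K$. Moreover $z_I=-H_I^\dagger\Pi H_KNy$. Since $\Pi H_K$ is independent of $N$, we can write $z_I=(H_I^\T H_I)^{-1/2}\Xi y$, with $\Xi$ standard Gaussian of size $|I|\times d$. The same construction for $i'$ gives an independent $\Xi'$. So
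\[
\|P_{i,d}P_{i',d}\|\le\|\Xi^\T(H_I^\T H_I)^{-1}\Xi'\|.
\]
The matrix $(H_I^\T H_I)^{-1}\Xi'$ has rank at most $d$, and its norm is at most $C/\sqrt n$ up to an exponentially unlikely event. The singular value bound for $\Xi$ restricted to its range, with $t=\log n$, proves the claim.

Since $\sum_d\bar\rho_d/d\le C$, iterating \eqref{eq:wick} bounds the expectation on the good event by $C(k!)^\ell$. On its complement, use the Cauchy--Schwarz and H\"older inequalities together with $\E\det(G_{J_i})^{4\ell}=\prod_d\E(\chi_d^2)^{2\ell}\le n^C(k!)^{2\ell}$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $Z=n^{-1/2}\sum_jY_j$, with at most $2n$ independent centered summands in a fixed dimension and $\E e^{c|Y_j|}\le C$. Let $\sC$ be its covariance and $\widetilde Z\sim N(0,\sC)$. Let $\sH$ be symmetric, with $\|\sH\|\le C$ and $\sC^{1/2}\sH\sC^{1/2}\preceq(1-c)I$. There is $\kappa>0$ such that, for every sufficiently small $\epsilon_0$, the function
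\[
\sw(z)=\exp\big(\tfrac12z^\T\sH z+\kappa|z|^2\big)\,1_{|z|\le\epsilon_0\sqrt n}
\]
has the following properties.
\begin{itemize}
\item[(i)] $\E\,\sw(Z)+\E\,\sw(\widetilde Z)\le C$.
\item[(ii)] Let $f$ be smooth, with each derivative bounded by a constant times $\sw$. Let $\mathcal O(\zeta)$ be the Taylor polynomial of degree $M$ of $\exp\big(\log\E e^{\zeta\cdot Z}-\frac12\zeta^\T\sC\zeta\big)$. Then
\[
\E f(Z)=\E\big[\mathcal O(\partial)f(\widetilde Z)\big]+O(n^{1-M/6}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call $Z'$ a \emph{hybrid} if it is obtained from $Z$ by replacing some $Y_j$ with independent Gaussian vectors of the same covariance and multiplying each summand by a number in $[0,1]$. Choose $\kappa$ so small that $\sC'=\sC+\kappa I$ satisfies
\[
(1+\kappa)(\sH+2\kappa I)\preceq(1-\kappa)\sC'^{-1}.
\]
There is $c_\kappa>0$ such that every hybrid satisfies $\log\E e^{t\cdot Z'}\le\frac12t^\T\sC't$ for $|t|\le c_\kappa\sqrt n$. Let $t\sim N(0,(1-\kappa)\sC'^{-1})$. Tilting by $e^{t\cdot z}$ shifts $t$ by $(1-\kappa)\sC'^{-1}z$. So, for small $\epsilon_0$,
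\[
\sw(z)^{1+\kappa}\le2\,\E_t\big[e^{t\cdot z};\,|t|\le c_\kappa\sqrt n\big].
\]
Therefore $\E\,\sw(Z')^{1+\kappa}\le2\,\E_te^{t^\T\sC't/2}\le C$ for every hybrid. This contains (i).

For (ii), let $Z^{(j)}$ be the hybrid with the first $j$ summands made Gaussian. Define $\mathcal O_j$ like $\mathcal O$, using only the cumulants of those $j$ summands. Its coefficients of degree $k$ are $O(n^{-k/6})$, because $n^{1-k/2}\le n^{-k/6}$ for $k\ge3$.

Expand both $\E\,\mathcal O_{j-1}(\partial)f(Z^{(j-1)})$ and $\E\,\mathcal O_j(\partial)f(Z^{(j)})$ to order $M$ in the $j$th summand. By H\"older's inequality and the bound for hybrids, the remainders are $O(n^{-(M+1)/2})$. What is left are two differential operators applied to $f$ at the sum without the $j$th term. They agree in degrees up to $M$, by the definition of cumulants. Their coefficients of higher degree are $O(n^{-M/6})$. Summing over $j$ proves (ii).
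\end{proof}

\section{Lemmata for Section~\ref{sec:stab}}

\begin{lemma}\label{lem:det}
Suppose that $|\theta|\le C$ and $\ba,\bq\succeq cI$. Then $\cD\le n^C(m!)^\ell$. Suppose also that $\bU\succeq cI$ and the marks are balanced. Then $\cD/(m!)^\ell$ is a polynomial of bounded degree in the entries of the $\Theta_s$. Its coefficients are smooth functions of $(\ba,\bc,\bU)$, with derivatives of each order bounded uniformly in $n$ and in the marks.
\end{lemma}

\begin{proof}
An orthogonal change of basis in $\R^m$ preserves each $\det(A_S)^2$. Choose a basis whose first $\ell$ vectors span the range of $V$ and whose first $2\ell$ vectors also span $e_1,\dots,e_\ell$. For a suitable such basis, the conditioned matrix consists of three parts:
\begin{itemize}
\item the $\ell$ rows $\bq^{-1/2}W^\T$;
\item the $\ell$ rows $(I-\bc\bq^{-1}\bc^\T)^{1/2}\ba^{-1}X^\T$, plus noise;
\item $m-2\ell$ rows of pure noise.
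\end{itemize}
The noise rows are iid $N(0,I-\widehat X\widehat X^\T)$, where $\widehat X=X(n\ba)^{-1/2}$.

Bound $|\det A_S|$ by the lengths of the first $2\ell$ rows times the volume spanned by the others. The square of this volume is stochastically dominated by a product of independent $\chi_d^2$ variables, $2\ell<d\le m$. So $\E\det(A_S)^{2\ell}\le n^C(m!)^\ell$, and H\"older's inequality gives the first claim.

For the second claim, Wick's formula allows us to replace the noise by $G+\sqrt{-1}\,G'\widehat X^\T$ in the expectation of any polynomial, with $G,G'$ independent standard Gaussian matrices. Let $G'_0$ be the last $m-2\ell$ rows of $G'$. Rotate those rows so that $G'_0$ becomes $(G_0'^\T G_0')^{1/2}$ followed by zeros. The matrix now has $k=m-3\ell$ independent standard Gaussian rows, below $3\ell$ rows of the form
\[
Y=\mathsf M\,[X,W]^\T+\begin{pmatrix}0\\G''\end{pmatrix}.
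\]
Here $G''$ is a $2\ell\times n$ standard Gaussian matrix. The entries of the $3\ell\times2\ell$ matrix $\mathsf M$ are linear combinations of random variables with bounded moments, with coefficients that are smooth in $(\ba,\bc,\bU)$. Those random variables are independent of $G''$, and their law does not depend on $\theta$.

Let $\Pi(Y)$ be the expectation of $\prod_i\det(A_{S_i})^2$ over the last $k$ rows. It is a homogeneous polynomial of degree $6\ell^2$ in $Y$, invariant under orthogonal transformations of the columns within each block. By the first fundamental theorem of invariant theory for the orthogonal group, it is a homogeneous polynomial of degree $3\ell^2$ in the entries of the matrices $Y_{B_s}Y_{B_s}^\T$.

These entries remain algebraically independent when $Y$ is supported on $3\ell$ fixed columns of each block. So the coefficients of this polynomial are fixed linear combinations of the coefficients of $\Pi$ restricted to such $Y$. By Laplace expansion along the first $3\ell$ rows, each of the latter is a sum of boundedly many terms
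\[
\pm\,\E\prod_i\det G_{J_i}\det G_{J_i'},\qquad J_i,J_i'\subset S_i,\quad|J_i|=|J_i'|=k,
\]
where $G$ now denotes the last $k$ rows. For balanced marks, $|S_i\cap S_{i'}|\le(1-c)k$ when $i\neq i'$. By Cauchy--Schwarz and Lemma~\ref{lem:minors}, each term is $O((k!)^\ell)$.

Since $(k!)^\ell n^{3\ell^2}\asymp(m!)^\ell$, the ratio $\Pi/(m!)^\ell$ is a polynomial with bounded coefficients in the entries of $Y_{B_s}Y_{B_s}^\T/n$. Averaging over $G''$ by Wick's formula gives a polynomial with bounded coefficients in $\mathsf M$ and the $\Theta_s$. Averaging over $\mathsf M$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\cK$ be the set of $\theta$ with $|\theta|\le C$, $\ba,\bU\succeq cI$ and $\bc^\T\bc\succeq cI$. For suitable constants, $\cK$ contains a neighborhood of $\theta_*$ and $\prob[\theta\notin\cK]\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Assume that $A$ and $A_{\rm b}$ are spread. Then $\ba\succeq I/9$. Fix $i\le\ell$, and apply Lemma~\ref{lem:spread} with $J^c$ indexing the $\lfloor\kappa n\rfloor$ largest entries of $w_i$, and then of $x_i\in\ker A_{\rm b}$. This gives
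\[
|v_i|\le C\|w_i\|_1/n,\qquad |x_i|\le C\|x_i\|_1/\sqrt n .
\]
Let $t=\bc_{ii}=\|x_i\|_p^p/n$, which is also an entry of $v_i$. H\"older's inequality yields
\[
t\le|v_i|\le Ct^{1-1/p},\qquad \tfrac13\le|x_i|/\sqrt n\le Ct^{1/p}.
\]
Hence $c\le t\le C$. Together with $|w_i|\le3\sqrt n\,|v_i|$, this shows that $\theta$ is bounded.

The off-diagonal entries of the $i$th column of $\bc$ are entries of $v_i$ orthogonal to $e_i$. The law of $v_i$ is invariant under rotations fixing $e_i$. So these entries are below any fixed constant outside an exponentially unlikely event. Thus $\bq\succeq\bc^\T\bc\succeq cI$.

It remains to bound $\bU$ from below. Under the bounds just proved, \eqref{eq:KR} is at most $C^nm^{\ell m/2}$, by the first claim of Lemma~\ref{lem:det}. The set $\{|X|,|W|\le C\sqrt n\}$ has $\mu^{\otimes\ell n}$-measure at most $C^n$. By \eqref{eq:polar}, the probability that these bounds hold and $\det\bU\le\epsilon$ is at most $C^n\epsilon^{(m-2\ell-1)/2}$. For a small constant $\epsilon$, this is below $e^{-n}$.
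\end{proof}

Let $\bar\ba,\bar\bb,\bar\bc$ denote the means of $x^\T x$, $w^\T w$, $x^\T w$ under $\pi_\vartheta$, and put $\mathbf m(\vartheta)=(\bar\ba,\bar\bb,\bar\bc)$.

\begin{lemma}\label{lem:rigid}
Uniformly for $\vartheta$ in a compact set,
\[
|\vartheta-\vartheta_*|\le C\varrho,\qquad\text{where}\quad\varrho=|\bar\bc\,T-I/\delta|+|\Sigma-\bar\ba/\delta-I/\delta^2| .
\]
\end{lemma}

\begin{proof}
Let $\mathsf D_{ik}=\E\,\partial x_i/\partial g_k$. Gaussian integration by parts gives
\[
\mathsf D\Sigma=\E\,x^\T g=\bar\ba+\bar\bc\,T=\delta\Sigma+O(\varrho),
\]
so $\mathsf D=\delta I+O(\varrho)$.

Suppose that the first $i-1$ columns of $T$ have no off-diagonal entries. Then $w_k$ depends only on $g_k$ for $k<i$, and
\[
\mathsf D_{ik}=-\frac{T_{ki}}{T_{kk}}\,\pi_\vartheta(s_i=1,\,s_k=0).
\]
This probability is positive and continuous in $\vartheta$, so $T_{ki}=O(\varrho)$. Setting these entries to zero moves $\vartheta$ by $O(\varrho)$ and increases $\varrho$ by at most a constant factor. By induction on $i$, we may assume that $T$ is diagonal.

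Put $\sigma_i^2=\Sigma_{ii}$ and $\lambda_i=T_{ii}\sigma_i^{p-2}$. Then $h(\lambda_i)=\mathsf D_{ii}=\delta+O(\varrho)$, and $h'<0$ gives $\lambda_i=\lambda_*+O(\varrho)$. Next,
\[
\sigma_i^2\big(h(\lambda_i)-D(\lambda_i)\big)=(\bar\bc\,T)_{ii}=1/\delta+O(\varrho).
\]
So $\sigma_i=\sigma_*+O(\varrho)$ and $T_{ii}=\tau_*+O(\varrho)$.

Finally, let $\rho$ be the correlation of $g_i$ and $g_k$, $i\ne k$. As $x_i$ is a centered function of $g_i$, its Hermite expansion gives $|\bar\ba_{ik}|\le|\rho|(\bar\ba_{ii}\bar\ba_{kk})^{1/2}$. Since $\Sigma_{ik}=\bar\ba_{ik}/\delta+O(\varrho)$, we obtain
\[
|\rho|\sigma_*^2\le|\rho|\sigma_*^2D_*/\delta+O(\varrho).
\]
Because $D_*<\delta$, it follows that $\rho=O(\varrho)$.
\end{proof}

\begin{lemma}\label{lem:global}
$\E_Q\big[e^{n\Psi(\theta)+cn|\theta-\theta_*|^2};\ \theta\in\cK\big]\le n^C$.
\end{lemma}

\begin{proof}
For $\theta\in\cK$, put $\vartheta=\vartheta(\theta)$ and $d=|(\ba,\bb,\bc)-\mathbf m(\vartheta)|$. The definition of $R$ gives $|\bd-I/\delta|\le C\sqrt R$. Hence, by \eqref{eq:T}, $\varrho\le C(d+\sqrt R)$. Lemma~\ref{lem:rigid} and the relation $\bU=T^{-\T}\ba T^{-1}/\delta$ now give
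\begin{equation}\label{eq:coerc}
|\theta-\theta_*|^2\le C(d^2+R).
\end{equation}
By \eqref{eq:square} and \eqref{eq:RN}, the measure $e^{n\Psi}Q$ has density at most
\[
n^C(m/2\pi e)^{\ell m/2}(\det\bU)^{-m/2}e^{-nR/2}\,\pi_\vartheta^n(\omega).
\]

Cover the compact set $\vartheta(\cK)$ by $n^C$ balls of radius $1/n$. On $\cK$, replacing $\vartheta$ by the center $\vartheta'$ of its ball changes $\pi^n_\vartheta$ by a bounded factor, and changes $d$ by $O(1/n)$. For small $c$, the factor $e^{-nR/2}$ absorbs the $R$ in \eqref{eq:coerc}. The integral over $\bu$ is then at most $n^C$, by \eqref{eq:polar}. What remains for each $\vartheta'$ is the expectation under $\pi_{\vartheta'}^{\otimes n}$ of
\[
\exp\big(Ccn\,|(\ba,\bb,\bc)-\mathbf m(\vartheta')|^2\big),
\]
restricted to bounded $(\ba,\bb,\bc)$. For small $c$ this is bounded, by Bernstein's inequality.
\end{proof}

\end{document}
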